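\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\coGer}{\mathsf{coGer}}
\newcommand{\Zns}{\boldsymbol{\mathcal Z}_{\mathrm{ns}}}
\newcommand{\Zsh}{\boldsymbol{\mathcal Z}_{\mathrm{sh}}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\sha}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\pent}{\operatorname{pent}}

\title{Formal weights on the Gerstenhaber cooperad\\ and the pentagon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alm defined an algebra of formal weights $\Zns(\coGer)$ and stated two theorems about its indecomposables: the dual of the Grothendieck-Teichm\"uller Lie algebra injects into them, and the indecomposable weights of Brown's moduli spaces surject onto them. We show that $\Zns(\coGer)=\Q$. The surjection therefore holds trivially, and the injection is false as stated. We then keep only the product relations that preserve the first and the last point. For the resulting algebra both theorems hold, and the injection becomes an isomorphism once the class of $\zeta(2)$ is included. The proofs are computations with forests.
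\end{abstract}
\maketitle

\section*{Introduction}
Up to sign, a multiple zeta value is an integral
\[
\int_{0<s_1<\dots<s_p<1} d\log(s_1-c_1)\cdots d\log(s_p-c_p),\qquad c_i\in\{0,1\},\quad c_1=1,\quad c_p=0 .
\]
Relations among such integrals arise from Stokes' formula and from cutting a product of cells into cells \cite{Brown09,BCS}. The same numbers occur as coefficients of the Knizhnik-Zamolodchikov associator, which ties them, modulo products, to the Grothendieck-Teichm\"uller Lie algebra $\grt$. Alm \cite{Alm14} used formal Stokes and product relations to attach an algebra $\Zns(\mathsf A)$ to a suitable cooperad $\mathsf A$. His main examples are the cooperad $\coGer$ of Arnol'd algebras and the cooperad $A(M_0^\delta)$ of logarithmic forms on Brown's moduli spaces. Write $Q$ for indecomposables, $\grt'$ for the graded dual, and $x^{01}$ for the class corresponding to $\zeta(2)$. The two main theorems of \cite{Alm14} say that
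\begin{itemize}
\item[(I)] the natural map $\grt'\oplus\Q x^{01}\to Q\Zns(\coGer)$ is injective;
\item[(S)] the natural map $Q\Zns(A(M_0^\delta))\to Q\Zns(\coGer)$ is surjective.
\end{itemize}
\emph{Statement} (I) \emph{is false, so we cannot prove it in its original form.} Removing a leaf from a forest shows that
\[
\Zns(\coGer)=\Q
\]
(Theorem \ref{collapse}). This refutes (I) and proves (S) exactly as stated.

The definition imposes too many product relations. Let $\Zsh$ be defined in the same way, but using only the shuffles in which the two factors share their first and last points. These are the ones behind the usual shuffle product of iterated integrals. We prove that
\[
\grt'\oplus\Q x^{01}\xrightarrow{\ \cong\ }Q\Zsh(\coGer)
\qquad\text{and}\qquad
Q\Zsh(A(M_0^\delta))\twoheadrightarrow Q\Zsh(\coGer)
\]
(Theorems \ref{main} and \ref{brown}). Thus (I) and (S) both hold for $\Zsh$, and so does the part of Alm's last conjecture that concerns $\coGer$. Already in weight two, adding any other product map of two three-point factors destroys injectivity (Remark \ref{sharp}).

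The proof rests on one construction. Forests carry an action of the infinitesimal braids by derivations of the shuffle product. A Lie polynomial $\psi$ therefore defines a functional that kills products, and this functional satisfies Stokes' relation when $\psi$ satisfies the pentagon equation. No resolution of $\coGer$ is needed.

The action is an algebraic form of the Gauss-Manin connection used by Aomoto and by Terasoma \cite{Ter} for Selberg integrals. On words it is Goncharov's differentiation formula \cite{Gon}, which underlies the confluence relations of Hirose and Sato \cite{HS}. Furusho \cite{Fur22} proved that those relations are equivalent to the pentagon equation, and Lemmas \ref{pentagon} and \ref{integration} are a linear counterpart of that circle of ideas, for forests. The closest later work on the cooperads themselves is Alm's computation \cite{Alm18} of the degree zero Hochschild cohomology of Brown's spaces. We use none of these results, and no lemma of \cite{Alm14}.

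\section{Preliminary definitions}
We work over $\Q$ and put $[n]=\{1,\dots,n\}$. For a finite set $S$, the Arnol'd algebra $G(S)$ is the graded commutative algebra with generators $\omega_{xy}=\omega_{yx}$ of degree one, for $x\ne y$ in $S$, and relations
\[
\omega_{xy}\omega_{yz}+\omega_{yz}\omega_{zx}+\omega_{zx}\omega_{xy}=0.
\]
By definition $\coGer(n)=G([n])$. We regard monomials as graphs with vertex set $S$. With the convention $\omega_{xx}=0$, every map of sets $\phi$ induces an algebra morphism $\phi_*$. We write $\alpha|_{x=y}$ for the result of identifying two vertices.

For any total order on $S$, the graphs in which each vertex is joined to at most one earlier vertex form a basis of $G(S)$ \cite{Arn}. The three terms of a relation have the same connected components, so expanding a graph in this basis does not change its components. In particular, graphs with a cycle vanish, and a forest in which $x$ and $y$ are connected is a multiple of $\omega_{xy}$.

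\begin{lemma}\label{split}
Let $M\subset S$, and let $W\subset G(S)$ be spanned by the forests in which no two vertices of $M$ are connected. Multiplication is an isomorphism $G(M)\otimes W\to G(S)$. A forest in which $M$ meets $|M|-j$ components lies in $G(M)^j\cdot W$.
\end{lemma}
\begin{proof}
Order $S$ with $M$ first. In a basis forest, two vertices of $M$ are connected only if they are connected inside $M$. So the basis forests with no edge inside $M$ are a basis of $W$, and every basis forest is uniquely a product of one of these with a basis forest on $M$. The latter has $j$ edges if it has $|M|-j$ components.
\end{proof}

The \emph{Hochschild differential} $\partial:\coGer(n)\to\coGer(n-1)$ is $\sum_{i=0}^n(-1)^i\partial_i$. For $0<i<n$, the face $\partial_i$ identifies the vertices $i$ and $i+1$. The face $\partial_0$ deletes the first vertex if it is isolated, and gives zero otherwise. The face $\partial_n$ does the same with the last vertex. If a vertex $i$ is isolated, then $\partial_{i-1}$ and $\partial_i$ both delete it and cancel, while the other faces leave it isolated.

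\section{Algebras of formal weights}
\subsection{Generators and relations}
We recall the construction of \cite{Alm14}, for $\mathsf A=\coGer$ or $A(M_0^\delta)$. Take the free graded commutative algebra on symbols $I(\alpha)$, linear in $\alpha\in\mathsf A(n)^k$, $n\geq2$. The symbol has \emph{degree} $k-n+2$ and \emph{weight} $k$. Symbols of positive degree are set to zero, and $I(u)=1$ for the unit $u\in\mathsf A(2)$. The differential is $dI(\beta)=\sum\pm I(\beta')I(\beta'')$, summed over the partial cocompositions of $\beta$.

For $\alpha\in\mathsf A(n)$, $\alpha'\in\mathsf A(n')$ and increasing injections $\iota,\iota'$ of $[n],[n']$ into $[n+n'-2]$, put
\[
\alpha\sha_{\iota,\iota'}\alpha'=\sum_\sigma\operatorname{sgn}(\sigma)\,\pi^*_{\sigma\iota}(\alpha)\,\pi^*_{\sigma\iota'}(\alpha').
\]
Here $\sigma$ runs over the permutations for which $\sigma\iota$ and $\sigma\iota'$ are increasing, and $\pi^*$ is pullback along the map forgetting points. On $\coGer$ it just relabels vertices. The \emph{product relations} are
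\begin{equation}\label{product}
I(\alpha)I(\alpha')=\pm I(\alpha\sha_{\iota,\iota'}\alpha').
\end{equation}
The overall sign, which is not displayed in \cite{Alm14}, is $+$ when a factor is $u$. Its other values do not affect our results. The algebra $\Zns(\mathsf A)$ is the degree zero cohomology of the quotient by the dg ideal that these relations generate.

Call $(\iota,\iota')$ \emph{covering} if the two images together fill $[n+n'-2]$, so that they share exactly two points. The definition in \cite{Alm14} allows all pairs, although only the covering ones come from product maps of moduli spaces. Our negative result holds under either reading.

\begin{lemma}\label{presentation}
Impose \eqref{product} for any chosen family of pairs. The resulting algebra for $\coGer$ is graded by weight and is $\Q$ in weight zero. In weight $p\ge1$, its space of indecomposables is the quotient of $\coGer(p+2)^p$ by $\partial\,\coGer(p+3)^p$ and by the shuffles from the family that lie in $\coGer(p+2)^p$ and have homogeneous factors outside $\Q u$.
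\end{lemma}
\begin{proof}
Nothing has positive degree. Hence $H^0$ is generated by the symbols of degree zero, subject to the product relations of degree zero and to $dI(\beta)=0$ for $I(\beta)$ of degree $-1$. These relations are homogeneous in weight, and those in \eqref{product} with a factor $u$ are trivial. Now take linear parts. Any other relation \eqref{product} leaves the shuffle. In $dI(\beta)$ only the terms with a factor $I(u)$ remain, and they add up to $\pm I(\partial\beta)$.
\end{proof}

\subsection{The collapse}
\begin{theorem}\label{collapse}
$\Zns(\coGer)=\Q$. This remains true if \eqref{product} is imposed only for covering pairs and only for symbols of degree zero. Consequently \textup{(S)} is true and \textup{(I)} is false.
\end{theorem}
\begin{proof}
By the weight grading it suffices to show that the indecomposables vanish. In weight one, the elements $\omega_{12},\omega_{34},\omega_{14}$ of $\coGer(4)$ have boundaries $\omega_{12},\omega_{23},-\omega_{13}$, and these span $\coGer(3)^1$.

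Let $\alpha\in\coGer(n)^{n-2}$ be a forest, with $n\geq4$. Remove a leaf $v$ together with its edge. This leaves a forest $\beta\in\coGer(n-1)^{n-3}$, in which we call $x$ the former neighbour of $v$. For $0\le g\le n-1$, let $\alpha_g=\beta\,\omega_{xv}$, where $v$ is put back with $g$ vertices to its left. One of the $\alpha_g$ is $\pm\alpha$.

Choose any vertex $x'\neq x$ of $\beta$. The points $x,x'$ cut the line into three intervals. Sum $(-1)^g\alpha_g$ over the positions of $v$ in one of these intervals. Up to sign, the result is a covering shuffle of $\beta$ with the graph $\omega_{xv}$ on the three vertices $x,x',v$. Both factors have symbols of degree zero and positive weight, so this sum vanishes in the indecomposables. Since $x'$ is arbitrary, so does $\sum_{g<c}(-1)^g\alpha_g$ for every $1\le c\le n$. Taking differences, every $\alpha_g$ vanishes.

The target in (I) and (S) is therefore zero, while the source in (I) is not.
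\end{proof}

\begin{remark}
The failure can be seen in weight two. For the images $\{1,2,3\}$ and $\{2,3,4\}$ there is a single shuffle, and
\[
\omega_{13}\sha_{\iota,\iota'}\omega_{13}=\omega_{13}\omega_{24}.
\]
The right side is a cocycle, by the Arnol'd relation. It is not a boundary, because every graph in $\coGer(5)^2$ has an isolated vertex, and such graphs span a subcomplex. So it represents a nonzero multiple of $x^{01}$. Yet both factors on the left are boundaries. The last step of the proof of (I) in \cite{Alm14} treats the differential as a derivation of $\sha_{\iota,\iota'}$, which this example rules out.
\end{remark}

\subsection{End-preserving shuffles}
\begin{definition}
A covering pair is \emph{end-preserving} if both images contain $1$ and $n+n'-2$. Let $\Zsh(\mathsf A)$ be defined like $\Zns(\mathsf A)$, with \eqref{product} imposed only for these pairs. Let $Q_p$ be the weight $p$ part of $Q\Zsh(\coGer)$.
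\end{definition}

It helps to allow extra fixed vertices. Let $M$ be a finite set of \emph{marked} vertices with two chosen elements $a$ and $e$, possibly equal. Put $R_p(M)=G(M\sqcup[p])$, and call the vertices in $[p]$ \emph{inner}. For $0\le i\le p$, let $d_i:R_p\to R_{p-1}$ identify the entries in places $i$ and $i+1$ of the row
\[
a,\ 1,\ \dots,\ p,\ e,
\]
where $a$ is in place $0$. Then $D=\sum(-1)^id_i$ is $G(M)$-linear and $D^2=0$.

For $\alpha\in R_p$ and $\alpha'\in R_q$, let $\alpha*\alpha'\in R_{p+q}$ be the signed sum of the products $\alpha\alpha'$ over all shuffles of the inner vertices. We have the usual Eilenberg-Zilber identity
\begin{equation}\label{leibniz}
D(\alpha*\alpha')=D\alpha*\alpha'+(-1)^p\alpha*D\alpha',
\end{equation}
since the terms that identify inner vertices from different factors cancel in pairs.

Let $W_p(M)\subset R_p(M)$ be the subspace of Lemma \ref{split}, and let $V_p(M)$ be its part of top degree $p$. Thus $V_p$ is spanned by the forests with exactly one marked vertex in each component. Both $W=\bigoplus W_p$ and $V=\bigoplus V_p$ are closed under $*$. A word $w=c_1\cdots c_p$ in the letters $M$ defines the forest
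\[
[w]=\omega_{1c_1}\cdots\omega_{pc_p}\in V_p(M).
\]
The sign of a shuffle cancels the sign from reordering the factors, so $[w]*[w']=[w\sha w']$ for the ordinary shuffle product of words.

We shall use three marked sets:
\[
M_2=\{a,b\}\ \text{ with } e=b,\qquad M_3=\{a,z,b\}\ \text{ and }\ M_4=\{a,z,y,b\}\ \text{ with } e=z .
\]
A forest is \emph{anchored} if neither $a$ nor $b$ is isolated, and we use the same word for linear combinations of such forests. Identify $\coGer(p+2)$ with $R_p(M_2)$ by naming its vertices $a,1,\dots,p,b$. Up to sign, the end-preserving shuffles are then the products $*$. On anchored elements the outer faces vanish, so $\partial=-D$.

\begin{lemma}\label{Qp}
For $p\geq1$, the space $Q_p$ is the quotient of $\coGer(p+2)^p$ by the boundaries, the multiples of $\omega_{ab}$, and the products $V_q(M_2)*V_{p-q}(M_2)$ with $0<q<p$. Forests that are not anchored vanish in $Q_p$. In particular $Q_1=0$.
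\end{lemma}
\begin{proof}
Apply Lemma \ref{presentation}. A multiple $\omega_{ab}\beta$ is the shuffle of $\beta$ with $\omega_{ab}\in\coGer(2)$. Conversely, consider a shuffle of two forests whose symbol has degree zero. If the symbol of one factor has positive degree, that factor is a tree, hence a multiple of $\omega_{ab}$. Otherwise both symbols have degree zero, and each factor lies in $V$ or is a multiple of $\omega_{ab}$.

Suppose $a$ is isolated in a forest $\alpha\in\coGer(p+2)^p$. The other vertices form a tree. Add one more isolated vertex on the left. The first three faces of the new forest give $\alpha-\alpha+\alpha$. The others vanish, since they identify two vertices of the tree or delete one. So $\alpha$ is a boundary. The case of $b$ is symmetric.
\end{proof}

\section{The Grothendieck-Teichm\"uller Lie algebra and formal weights}
\subsection{Preliminaries from the literature}\label{lit}
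The Lie algebra $\mathfrak t_M$ of infinitesimal braids has generators $t_{xy}=t_{yx}$, for $x\neq y$ in $M$. Its relations are $[t_{xy},t_{x'y'}]=0$ for disjoint pairs and $[t_{xy}+t_{xz},t_{yz}]=0$ for distinct $x,y,z$. \emph{Deleting} $z$ means setting all $t_{zc}$ to zero. The kernel of this operation is the free Lie algebra on the $t_{zc}$ \cite{Dri}.

For a Lie polynomial $\psi(X,Y)$, define $\pent(\psi)\in\mathfrak t_{M_4}$ by
\begin{equation}\label{pent}
\begin{split}
\pent(\psi)={}&\psi(t_{az},t_{zy})-\psi(t_{ay}+t_{zy},t_{yb})+\psi(t_{az}+t_{ay},t_{zb}+t_{yb})\\
&-\psi(t_{az},t_{zy}+t_{zb})+\psi(t_{zy},t_{yb}).
\end{split}
\end{equation}
Let $\mathfrak p_p$ be the space of homogeneous solutions of $\pent(\psi)=0$ of degree $p$. Direct substitution gives $\mathfrak p_1=0$ and $\mathfrak p_2=\Q[X,Y]$. As in \cite{Alm14},
\[
\grt'\oplus\Q x^{01}=\bigoplus_{p\ge2}\mathfrak p_p^* ,
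\]
where $x^{01}$ spans $\mathfrak p_2^*$. By \cite{Fur10}, this agrees with Drinfeld's definition of $\grt$.

We identify words in $a,b$ with monomials in $X,Y$, and write $\langle w,\psi\rangle$ for the coefficient of $w$ in $\psi$. We need two classical facts \cite{Reu}. First, a homogeneous noncommutative polynomial of positive degree is a Lie polynomial if and only if it is orthogonal to all shuffles of two nonempty words. Second, Lyndon words generate the shuffle algebra. Hence, modulo such shuffles, every word of length at least two is a combination of words that begin with $b$ and end with $a$.

Finally, let $H_p$ be the cohomology of $\partial$ at $\coGer(p+2)^p$, for $p\geq1$. By \cite{Tam,Wil} there is an isomorphism $\mathfrak p_p^*\cong H_p$. The map in (I) is defined as this isomorphism followed by $\alpha\mapsto I(\alpha)$. The isomorphism is used only in Theorem \ref{brown}, to compare that map with ours.

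\subsection{Infinitesimal braids acting on forests}
A face $d_i$ joins at most two components of a forest. By Lemma \ref{split}, there are therefore unique operators $\bar D$ and $t_{xx'}$ from $W_p(M)$ to $W_{p-1}(M)$ such that
\begin{equation}\label{action}
D\gamma=\bar D\gamma-\sum_{\{x,x'\}\subset M}\omega_{xx'}\,t_{xx'}\gamma .
\end{equation}
Concretely, $\bar D$ is $D$ followed by discarding the graphs in which two marked vertices are connected. It vanishes on $V$ for degree reasons. Let $\epsilon:W\to W_0=\Q$ be the projection.

\begin{lemma}\label{rep}
\leavevmode
\begin{enumerate}
\item The operators $t_{xx'}$ define a representation of $\mathfrak t_M$ on $W$. They anticommute with $\bar D$, and $\epsilon\bar D=0$.
\item They act on $(V,*)$ by derivations.
\item If $\phi:M\to M'$ preserves $a$ and $e$, then $t_{xx'}\phi_*=\phi_*\sum_{\phi v=x,\ \phi v'=x'}t_{vv'}$.
\item The span of the forests with an edge at a marked vertex $v$ is stable under $\bar D$, and under $t_{xx'}$ when $v\notin\{x,x'\}$.
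\item If $e=a$, then $\epsilon\,t_{xx'}=0$.
\item If $w,w'$ are words of length $p$ in $M\setminus\{e\}$, and $t_w=t_{ec_1}\cdots t_{ec_p}$ for $w=c_1\cdots c_p$, then $\epsilon(t_w[w'])=\delta_{ww'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Expand $D^2=0$ in $G(M)\otimes W$. The part in $G(M)^1\otimes W$ gives the anticommutation. The part in $G(M)^2\otimes W$ is $\sum\omega_{xx'}\omega_{vv'}\otimes t_{vv'}t_{xx'}=0$. For disjoint pairs, this says that the operators commute. For a triple $x,x',v$, the Arnol'd relation turns it into
\[
[t_{xx'},t_{x'v}]=[t_{x'v},t_{vx}]=[t_{vx},t_{xx'}].
\]
These are the relations of $\mathfrak t_M$. Also $\epsilon\bar D=0$, because $D$ kills the graph without edges in $R_1$.

(2) Substitute \eqref{action} in \eqref{leibniz}. Moving $\omega_{xx'}$ past $\alpha\in V_p$ cancels the sign $(-1)^p$.

(3) The map $\phi_*$ preserves $W$ and commutes with $D$. Compare the coefficients of $\omega_{xx'}$.

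(4) Neither taking a face nor expanding in a basis can isolate $v$. In a term $\omega_{xx'}\eta$, the edge at $v$ must belong to $\eta$.

(5) If $e=a$, then $d_0=d_1$ on $R_1$.

(6) Among the faces of $[c'_1\cdots c'_p]$, only $d_p$ can have an edge at $e$. Its contribution to $D$ is $-\omega_{ec'_p}[c'_1\cdots c'_{p-1}]$. So $t_{ec}$ removes the last letter if that letter is $c$, and gives zero otherwise.
\end{proof}

For a Lie polynomial $\psi$, homogeneous of degree $p\ge2$, define a functional on $V_p(M_3)$ by
\[
E_\psi(\gamma)=\epsilon\bigl(\psi(t_{za},t_{zb})\gamma\bigr)=\sum_w\langle w,\psi\rangle\,\epsilon(t_w\gamma).
\]

\begin{lemma}\label{pentagon}
If $\gamma\in V_p(M_4)$ is anchored, then
\[
\epsilon\bigl(\pent(\psi)\gamma\bigr)=E_\psi(\gamma|_{y=z})-E_\psi(\gamma|_{y=b}).
\]
\end{lemma}
\begin{proof}
Consider the five terms of \eqref{pent}. The first does not involve $b$, and the last does not involve $a$. Both contribute zero by Lemma \ref{rep}(4), since $\epsilon$ kills every forest with an edge. By (3), the second term can be computed after identifying $z$ with $a$, so it contributes zero by (5). By (3) again, the third and fourth terms give the right side.
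\end{proof}

The next lemma is a formal version of integrating the inner variables one at a time.

\begin{lemma}\label{integration}
If $\gamma\in V_p(M_3)$ is anchored, then in $Q_p$
\[
\gamma|_{z=b}=\sum_w\epsilon(t_w\gamma)\,[w],
\]
where $w$ runs over the words of length $p$ in $a,b$.
\end{lemma}
\begin{proof}
Let $\eta\in V_k(M_3)$ be a forest and $w=c_{k+1}\cdots c_p$ a word in $a,b$. Put
\[
\eta\circ w=\eta|_{z=k+1}\;\omega_{k+1,c_{k+1}}\cdots\omega_{p,c_p}\in\coGer(p+2)^p,
\]
reading $k+1$ as $b$ if $k=p$. Call $(\eta,w)$ \emph{admissible} if each of $a,b$ either has an edge in $\eta$ or occurs in $w$. We claim that for admissible pairs with $k\ge1$,
\begin{equation}\label{step}
\eta\circ w=\sum_{c\in\{a,b\}}(t_{zc}\eta)\circ cw\quad\text{in }Q_p .
\end{equation}
To see this, consider
\[
\beta=\eta|_{z=k+1}\;\omega_{k+2,c_{k+1}}\cdots\omega_{p+1,c_p}\in R_{p+1}(M_2),
\]
where now $k+1$ is always an inner vertex. It is anchored, so $D\beta=-\partial\beta$ vanishes in $Q_p$. We compute $D\beta$ modulo $\omega_{ab}$.

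The faces $d_0,\dots,d_k$ act as the faces of $\eta$, with $z$ becoming the inner vertex $k$. By \eqref{action}, they contribute $(-1)^k$ times the right side of \eqref{step}. The face $d_{k+1}$ contributes $(-1)^{k+1}\eta\circ w$. Every later face contains a factor $\omega_{ic}\omega_{ic'}$ or $\omega_{bc}$ with $c,c'\in\{a,b\}$, and is therefore a multiple of $\omega_{ab}$. This proves \eqref{step}.

By Lemma \ref{rep}(4), the right side of \eqref{step} is again a combination of admissible pairs. Start with $\gamma$ and the empty word, and apply \eqref{step} $p$ times.
\end{proof}

\subsection{Injection into the indecomposable weights}
\begin{theorem}\label{main}
The rule $\langle w,-\rangle\mapsto I([w])$, for words $w$ of length at least two in $a,b$, is a well-defined isomorphism
\[
\grt'\oplus\Q x^{01}\longrightarrow Q\Zsh(\coGer).
\]
\end{theorem}
\begin{proof}
We have $Q_1=0$, so fix $p\ge2$. All spaces are finite dimensional in each weight. Dually, we must show that
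\[
f\longmapsto\psi_f=\sum_w f([w])\,w
\]
is a bijection from $Q_p^*$ onto $\mathfrak p_p$. For $\alpha\in W(M_2)$, let $\tilde\alpha\in W(M_3)$ be $\alpha$ with an isolated vertex $z$ added.

\emph{Every $\psi\in\mathfrak p_p$ is attained.} Define $f$ on $\coGer(p+2)^p$ as follows. On anchored forests $\alpha\in V_p(M_2)$, put $f(\alpha)=E_\psi(\tilde\alpha)$. On all other forests put $f=0$. This respects the Arnol'd relations, because the distinction depends only on the components. By Lemma \ref{rep}(6), $f([w])=\langle w,\psi\rangle$ when $w$ contains both letters. For $w=a^p$ and $w=b^p$ both sides are zero. It remains to check that $f$ kills the relations of Lemma \ref{Qp}. It kills the multiples of $\omega_{ab}$ by definition.

Take forests $\alpha\in V_q$ and $\alpha'\in V_{p-q}$ with $0<q<p$. Either all terms of $\alpha*\alpha'$ are anchored or none is. In the second case $f(\alpha*\alpha')=0$ by definition. In the first case, note that $\psi(t_{za},t_{zb})$ is a derivation, being a Lie polynomial in derivations. It removes $p$ inner vertices, so it kills both $\tilde\alpha$ and $\tilde\alpha'$, and hence their product.

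Now take a forest $\beta\in\coGer(p+3)^p$. If $\beta$ is not anchored, then $\partial\beta$ is a combination of forests that are not anchored. If $\beta$ is a multiple of $\omega_{ab}$, so is $\partial\beta$. In both cases $f(\partial\beta)=0$. Otherwise $\beta$ is anchored and lies in $W_{p+1}(M_2)$. It then has exactly one component without a marked vertex, and
\[
f(\partial\beta)=-E_\psi\bigl(\widetilde{\bar D\beta}\bigr).
\]
By Lemma \ref{rep}(1), $E_\psi(\bar D\tilde\beta)=0$. The elements $\bar D\tilde\beta$ and $\widetilde{\bar D\beta}$ can differ only in the last face, which moves the vertex $p+1$ to $z$ in the former and to $b$ in the latter. If $p+1$ is connected to $a$ or $b$, this face contributes to neither element. If it is not, rename it $y$ and add an isolated $z$, to obtain an anchored forest $\gamma\in V_p(M_4)$. Then
\[
\bar D\tilde\beta-\widetilde{\bar D\beta}=(-1)^{p+1}\bigl(\gamma|_{y=z}-\gamma|_{y=b}\bigr),
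\]
and $E_\psi$ kills this by Lemma \ref{pentagon}. So $f(\partial\beta)=0$.

\emph{Every $f\in Q_p^*$ is determined by $\psi_f$, and $\psi_f\in\mathfrak p_p$.} Since $f$ kills shuffles, $\psi=\psi_f$ is a Lie polynomial. Lemma \ref{integration} gives
\begin{equation}\label{fE}
f(\gamma|_{z=b})=E_\psi(\gamma)\qquad\text{for anchored }\gamma\in V_p(M_3).
\end{equation}
Taking $\gamma=\tilde\alpha$ and using Lemma \ref{Qp}, we see that $\psi$ determines $f$.

For anchored $\gamma\in V_p(M_4)$, equation \eqref{fE} shows that both terms on the right of Lemma \ref{pentagon} equal $f(\gamma|_{y=z=b})$. Hence $\epsilon(\pent(\psi)\gamma)=0$. Next, $\psi(X,0)=\psi(0,Y)=0$, so \eqref{pent} shows that deleting any one of $z,a,b$ kills $\pent(\psi)$. Deleting $z$ shows that $\pent(\psi)$ is a Lie polynomial in the free generators $t_{za},t_{zy},t_{zb}$. Deleting $a$ and deleting $b$ show that only words containing both $a$ and $b$ can occur in it. For such a word $w$ the forest $[w]$ is anchored, and by Lemma \ref{rep}(6) the coefficient of $w$ is $\epsilon(\pent(\psi)[w])=0$. Thus $\pent(\psi)=0$.
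\end{proof}

\subsection{Relation to Brown's moduli spaces}
Brown's space $M^\delta_{0,n+1}$ \cite{Brown09} is a smooth partial compactification of the moduli space of points $z_1,\dots,z_n,\infty$ on the projective line. It has one boundary divisor for each consecutive block $B\subsetneq[n]$ with $|B|\geq2$, along which the points of $B$ collide. The algebra $A(M^\delta_{0,n+1})$ consists of the logarithmic forms on $M_{0,n+1}$ that have no pole along these divisors.

Pullback to the configuration space, with $\omega_{ij}=d\log(z_i-z_j)$, embeds this algebra in $\coGer(n)$, compatibly with forgetting points. The embedding also respects cocompositions. Indeed, put $z_i=z+ry_i$ for $i\in B$, restrict to constant $r$, and let $r\to0$. Then $\omega_{ij}$ tends to $d\log(y_i-y_j)$ if $i,j\in B$, and to $d\log(z-z_j)$ if only $i\in B$. This substitution is the cocomposition of $\coGer$, and on a form without a pole it computes the restriction to the divisor. We obtain the morphism $\Zsh(A(M_0^\delta))\to\Zsh(\coGer)$.

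\begin{theorem}\label{brown}
Statements \textup{(I)} and \textup{(S)} hold with $\Zsh$ in place of $\Zns$, and the map in \textup{(I)} is then bijective.
\end{theorem}
\begin{proof}
By Theorem \ref{main} and the second fact on shuffles in \S\ref{lit}, $Q_p$ is spanned by the $[w]$ for which $w=c_1\cdots c_p$ has $c_1=b$ and $c_p=a$. Place $a$ at $0$, $b$ at $1$ and the inner vertices at $s_1,\dots,s_p$. The form
\[
\alpha_w=d\log(s_1-c_1)\cdots d\log(s_p-c_p)
\]
pulls back to $\prod_i(\omega_{ic_i}-\omega_{ab})$, which equals $[w]$ in $Q_p$.

It is well known \cite{GM,Brown09} that $\alpha_w\in A(M^\delta_{0,p+3})$, and the check is short. There is no pole when only inner vertices collide. For the block $\{a,1,\dots,k\}$, put $s_i=ry_i$ for $i\le k$, with $y_k=1$. Then $ds_1\cdots ds_k$ is $\pm r^{k-1}dr\,dy_1\cdots dy_{k-1}$, while the denominator vanishes to order at most $k-1$ in $r$, because $c_1=1$. Blocks containing $b$ are treated symmetrically. This proves (S).

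Moreover, $\partial\alpha_w$ is a $p$-form on $M^\delta_{0,p+2}$, which has dimension $p-1$. So $\alpha_w$ is a cocycle, and $H_p\to Q_p$ is onto. Both spaces have dimension $\dim\mathfrak p_p$, by \S\ref{lit} and Theorem \ref{main}. The map is therefore bijective, which proves (I).
\end{proof}

\begin{remark}\label{sharp}
Injectivity persists if some of the end-preserving relations are dropped. In the other direction, it fails if we add the relations for any other covering pair with $n=n'=3$. Number the vertices $1,\dots,4$. The line $Q_2$ is spanned by $\omega_{12}\omega_{34}=[ab]$, and also by $\omega_{13}\omega_{24}=-[ba]$, while $\omega_{14}\omega_{23}=0$ in $Q_2$. Up to reflection and exchange of the factors, there are three other types of covering pair. In each, one unshared point lies to the left of both shared points. The second unshared point lies to their left, between them, or to their right. Shuffling two single edges then produces, respectively,
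\[
\omega_{13}\omega_{24}-\omega_{23}\omega_{14},\qquad \omega_{12}\omega_{34},\qquad \omega_{13}\omega_{24}.
\]
Each of these spans $Q_2$, so each new relation kills $x^{01}$.
\end{remark}

\end{document}
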